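\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[hypertexnames=false]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbbm{1}}

\title{Inversion in quadratic fusion categories}
\author{Claude}
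\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\C$ be a fusion category over $\mathbb{C}$ with group of invertible objects $G$ and further simple objects $g\rho$, $g\in G$, where $\rho$ is self-dual and $\rho^2=\one+m\sum_g g\rho$ with $m\geq1$. We prove that $G$ is abelian and that $\rho g=g^{-1}\rho$. This was known when $m$ and $|G|$ are both odd, by a theorem of Izumi. It follows that the group of every $3^n$ subfactor is abelian, and that the assumption under which Izumi reduced the classification of these subfactors to polynomial equations always holds. The proof compares the branching rules of the pointed subcategory with the Galois symmetry of Frobenius--Schur indicators in the double. As a further application, we show that outside a sparse set of Pell-type dimensions, every quadratic fusion category of irrational dimension is a graded extension of one with uniform fusion rules.
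\end{abstract}
\tableofcontents

\section{Introduction}

\par This paper concerns \emph{quadratic} fusion categories, those whose group $G$ of invertible objects permutes the noninvertible simple objects transitively. Izumi \cite{Izumi18} singled out the case in which the action is free and a self-dual object $\rho$ satisfies
\begin{equation}\label{eq:izumi}
\rho g=\tau(g)\rho,\qquad \rho^2=\one+m\sum_{g\in G}g\rho .
\end{equation}
These rules define a fusion ring for every finite group $G$, every automorphism $\tau$ of $G$ with $\tau^2=\mathrm{id}$, and every $m\in\mathbb{Z}_{\geq1}$. The case $m=1$ contains the principal even parts of the $3^n$ subfactors, the Haagerup subfactor being the one with $n=3$. The Asaeda--Haagerup subfactor is governed by a category with $G=C_4$ and $m=2$ \cite{GIS}. Categorifications with $m=1$ were recently found for all cyclic groups of odd order \cite{GSY,Huang}, and more come from the near-group categories of \cite{RW} by de-equivariantization \cite[Section 5]{SWY}. In all of these examples $G$ is abelian and $\tau$ is inversion.

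\par Izumi proved that this is forced when $m$ and $|G|$ are both odd \cite[Section 2]{Izumi18}, and hence for $3^n$ subfactors with $n$ odd \cite[Theorem 7.3]{Izumi18}. For even $n$, his reduction of the classification of $3^n$ subfactors to polynomial equations takes it as an assumption. Inversion is likewise built into the quadratic categories behind the modular data of \cite{GI}, and into the rings studied in \cite{GSY,SWY}. To our knowledge it has remained open whether a nonabelian group, or an automorphism other than inversion, can occur when $m|G|$ is even. We show that neither can. No unitary or pivotal structure is assumed.

\begin{customthm}{\ref{thm:izumi}}
Let $G$ be a finite group, $\tau$ an automorphism of $G$ with $\tau^2=\mathrm{id}$, and $m\in\mathbb{Z}_{\geq1}$. If the fusion ring \eqref{eq:izumi} is categorifiable, then $G$ is abelian and $\tau(g)=g^{-1}$ for all $g\in G$.
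\end{customthm}

\par In particular, the principal even part of every $3^n$ subfactor is a generalized Haagerup category, so the classification in \cite{Izumi18} applies to all of them (Corollary \ref{cor:subfactor}).

\par Our method comes from the work of Schopieray, Wang and Yu on near-group categories \cite{SWY}. They view the inductions of invertible objects as local modules over the \'etale algebra $A$ attached to the pointed subcategory, and read off part of the modular data of the double from the branching rule. Section \ref{sec:prelim} recalls this and identifies the local modules inside $I(\one)$ (Lemma \ref{lem:branch}). It then proves, for any spherical fusion category, a formula for the effect on Frobenius--Schur indicators of replacing the unit of the double by a Galois conjugate (Proposition \ref{prop:galois}). In Section \ref{sec:doubles} we apply both to a quadratic category of irrational dimension. There $A$ is the sum of the unit and its one Galois conjugate, so the two calculations can be compared. The outcome is a family of linear relations among the indicators of the noninvertible objects (Theorem \ref{thm:identity}).

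\par Section \ref{sec:uniform} treats \emph{uniform} categories, in which $xx^\ast$ contains all noninvertible simple objects with the same multiplicity. Write $d$ for the Frobenius--Perron dimension of these objects and $H\subset G$ for their common stabilizer. If $d\notin\Q(\sqrt{|H|})$, the relations say that all of them have the same second indicator (Theorem \ref{thm:uniform}). Thus all are self-dual as soon as one is, and Theorem \ref{thm:izumi} follows.

\par Finally, Section \ref{sec:application} drops uniformity. Schopieray suggested that uniformity plays an important role in categorification \cite[Section 2]{Sch23}, and the possible multiplicities have been studied for small groups, for instance $C_2$ \cite{Larson,EIP} and $C_2\times C_2$ \cite{MengYu}. We prove the following for all $G$ at once.

\begin{customthm}{\ref{thm:extension}}
Let $\C$ be a quadratic fusion category with $\mathrm{FPdim}(\C)\notin\Q$, and suppose that $d^2/|H|$ generates the group of totally positive units of $\Q(d)$. Then there is a normal subgroup $K$ of $G$ containing $H$ such that $\C$ is faithfully graded by $G/K$, and the trivial component is $\C_\mathrm{ad}$, a uniform quadratic category with group of invertible objects $K$. If $\C_\mathrm{ad}$ has a self-dual noninvertible simple object $\rho$, for instance if $[G:H]$ is odd, then $K/H$ is abelian and $\rho g=g^{-1}\rho$ for all $g\in K$.
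\end{customthm}

\par The number $d^2/|H|$ is always a totally positive unit, and it fails to be a generator only for a set of values of density zero (Note \ref{note:density}). We do not prove inversion for uniform categories in which no noninvertible simple object is self-dual; Proposition \ref{prop:orders} gives a partial result in that case.


\section{Preliminaries}\label{sec:prelim}

\par All fusion categories are over $\mathbb{C}$, and \cite{EGNO} is our general reference. For a fusion category $\C$ we denote by $\OO(\C)$ the set of isomorphism classes of simple objects, by $K(\C)$ the Grothendieck ring, and by $[X,Y]$ the dimension of $\mathrm{Hom}(X,Y)$. The forgetful functor from the double is $F\colon\Z(\C)\to\C$, and $I$ is its adjoint. In this section $\C$ is spherical.

\subsection{Conventions}\label{subsec:conventions}

\par Let $s$ be the $S$-matrix of $\Z(\C)$ divided by $\dim(\C)$, and let $t$ be the diagonal matrix of twists $\theta_W$. The matrix $s$ is symmetric and unitary, and $s_{\one,W}=\dim(W)/\dim(\C)$ is real. We extend $s_{V,W}$ additively in each variable. The characters of $K(\Z(\C))$ are the maps $W\mapsto s_{V,W}/s_{V,\one}$ for $V\in\OO(\Z(\C))$.

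\par Both Gauss sums of $\Z(\C)$ equal $\dim(\C)$ \cite[Theorem 1.2]{Muger}, so $s$ and $t$ define a linear representation of $\mathrm{SL}(2,\mathbb{Z})$ without rescaling. Their entries are cyclotomic. By \cite[Theorem II]{DLN}, for each $\sigma\in\mathrm{Gal}(\overline{\Q}/\Q)$ there are a permutation $\hat\sigma$ of $\OO(\Z(\C))$ and signs $\kappa_\sigma(W)$ with
\begin{equation}\label{eq:galois}
\sigma(s_{V,W})=\kappa_\sigma(W)\,s_{V,\hat\sigma(W)},\qquad \theta_{\hat\sigma(W)}=\sigma^2(\theta_W).
\end{equation}
For $r\geq1$ we put $P_r:=s\,t^rs^{-1}$. Its entries, again extended additively, are
\begin{equation}\label{eq:P}
P_r(V,V')=\sum_{W\in\OO(\Z(\C))}s_{V,W}\,\theta_W^r\,\overline{s_{V',W}}.
\end{equation}

\par The Frobenius--Schur indicator $\nu_r(X)$ is the trace of an operator of order dividing $r$ on $\mathrm{Hom}(\one,X^{\otimes r})$ \cite{NSpiv}. For simple $X$ we have $\nu_2(X)=\pm1$ if $X$ is self-dual, and $\nu_2(X)=0$ otherwise. By \cite[Theorem 4.1]{NSexp}, $\nu_r(X)\dim(\C)$ is the trace of $\theta^r$ on $I(X)$. Equivalently,
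\begin{equation}\label{eq:NS}
\nu^{(r)}:=\sum_{X\in\OO(\C)}\nu_r(X)\,X=\sum_{W\in\OO(\Z(\C))}\theta_W^r\,s_{\one,W}\,F(W)
\end{equation}
in $K(\C)\otimes\mathbb{C}$. In particular $\nu^{(r)}$ is central.

\subsection{Formal codegrees and the summands of \texorpdfstring{$I(\one)$}{I(1)}}

\par Let $E$ be an irreducible representation of $K(\C)\otimes\mathbb{C}$, with character $\chi_E$. The element $z_E:=\sum_X\chi_E(X)X^\ast$ is central. It acts on $E$ by a positive scalar $f_E$, the \emph{formal codegree}, and by zero on the other irreducible representations \cite[Section 2]{Ostrik}. Thus $f_E\dim(E)=\sum_X\chi_E(X)\chi_E(X^\ast)$. For central $z$ we put
\[
p_E(z):=\frac{\chi_E(z)}{f_E\dim(E)},
\]
so that $z$ acts on $E$ by the scalar $f_E\,p_E(z)$. The map $W\mapsto f_E\,p_E(F(W))$ is a character of $K(\Z(\C))$, and we let $Y_E$ be the simple object to which it corresponds.

\begin{theorem}[{\cite[Theorem 2.13]{Ostrik}}]\label{thm:ostrik}
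The objects $Y_E$ are pairwise non-isomorphic, $\dim(Y_E)=\dim(\C)/f_E$, and $I(\one)\cong\bigoplus_E\dim(E)\,Y_E$.
\end{theorem}

\par It follows that
\begin{equation}\label{eq:srow}
s_{Y_E,W}=p_E(F(W))\qquad\text{for all }W\in\Z(\C).
\end{equation}
Distinct characters are linearly independent, so the classes $F(W)$ span the center of $K(\C)\otimes\mathbb{C}$. The one-dimensional representation $\dim$ has $Y_{\dim}=\one$. For $\sigma\in\mathrm{Gal}(\overline{\Q}/\Q)$ we write $\sigma E$ for the irreducible representation with character $\sigma\circ\chi_E$, and we let $\sigma$ act on $K(\C)\otimes\overline{\Q}$ through the coefficients. Then
\begin{equation}\label{eq:pconj}
\sigma(p_E(z))=p_{\sigma E}(\sigma z),\qquad\text{and in particular}\qquad\sigma(s_{Y_E,W})=s_{Y_{\sigma E},W}.
\end{equation}

\subsection{Local modules and branching}\label{subsec:branch}

\par In this subsection $\C$ is pseudounitary, with the spherical structure whose dimensions are positive. Let $\B\subset\C$ be a fusion subcategory. We mark the data of $\Z(\B)$ with a superscript, as in $F^\B$, $I^\B$, $s^\B$, $P_r^\B$ and $Y_\pi^\B$. For $z\in K(\C)\otimes\mathbb{C}$, let $z_\B$ be the part of $z$ supported on $\OO(\B)$.

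\par There is a connected \'etale algebra $A\subset I(\one)$ of dimension $\dim(\C)/\dim(\B)$ whose category of local modules is braided equivalent to $\Z(\B)$ \cite[Theorem 4.10]{DMNO}. Let $U\colon\Z(\B)\to\Z(\C)$ send a local module to its underlying object, so that $U(\one)=A$ and $\dim(U(\gamma))=\dim(A)\dim(\gamma)$. The ribbon structure that local modules inherit from $\Z(\C)$ has positive dimensions, hence is the canonical one on $\Z(\B)$. We need two facts. The first is \cite[Proposition 2.1]{SWY}:
\begin{equation}\label{eq:ind}
U(I^\B(X))\cong I(X)\qquad\text{for all }X\in\B.
\end{equation}
The second is \cite[Theorems 1.17 and 4.1]{KO}; see also \cite[Theorem 3.2]{SWY}. It says that the matrix $\Phi_{W,\gamma}:=[W,U(\gamma)]$ satisfies
\begin{equation}\label{eq:intertwine}
s\,\Phi=\Phi\,s^\B,\qquad t\,\Phi=\Phi\,t^\B .
\end{equation}
For $W\in\Z(\C)$ we put $W^\flat:=\bigoplus_{\gamma\in\OO(\Z(\B))}[W,U(\gamma)]\,\gamma$.

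\begin{lemma}\label{lem:branch}
Let $W\in\Z(\C)$.
\begin{enumerate}
\item $F^\B(W^\flat)=F(W)_\B$.
\item $s_{W,U(\gamma)}=s^\B_{W^\flat,\gamma}$ for all $\gamma\in\Z(\B)$, and $P_r(W,A)=P_r^\B(W^\flat,\one)$ for all $r\geq1$.
\item If $\pi$ is an irreducible representation of $K(\B)\otimes\mathbb{C}$, then $Y_E$ occurs in $U(Y_\pi^\B)$ with the multiplicity with which $\pi$ occurs in the restriction of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in\OO(\B)$, adjunction and \eqref{eq:ind} give
\[
[F^\B(W^\flat),X]=\sum_\gamma[W,U(\gamma)]\,[\gamma,I^\B(X)]=[W,I(X)]=[F(W),X],
\]
which is (1). The identities in (2) are entries of $s\Phi=\Phi s^\B$ and of $P_r\Phi=\Phi P_r^\B$, and the latter follows from \eqref{eq:intertwine}.

\par For (3), note that $U(Y_\pi^\B)\subset U(I^\B(\one))\cong I(\one)$, so $U(Y_\pi^\B)\cong\bigoplus_Ec_EY_E$ for some integers $c_E$. Apply \eqref{eq:srow} in $\Z(\C)$ and in $\Z(\B)$. Together with (1) and (2) this gives
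\[
\sum_Ec_E\,p_E(F(W))=s_{W,U(Y_\pi^\B)}=s^\B_{W^\flat,Y_\pi^\B}=p_\pi(F(W)_\B).
\]
By linearity, $\sum_Ec_E\,p_E(z)=p_\pi(z_\B)$ for every central $z$. Take $z=z_E$. The left side is $c_E$. The element $(z_E)_\B$ is the sum of the $z_{\pi'}$ over the irreducible constituents $\pi'$ of the restriction of $E$, counted with multiplicity. So the right side is the multiplicity of $\pi$.
\end{proof}

\subsection{Frobenius--Schur indicators and Galois conjugation}

\par Here $\C$ is again any spherical fusion category. The Galois orbit of the unit in the double is the subject of \cite{Sch26}, and the Galois action on indicators of order prime to the Frobenius--Schur exponent is studied in \cite{NSW}. The next formula is in the same spirit, but places no condition on the order. This is essential for us, because the exponent is even in the cases of interest and we need $r=2$.

\begin{proposition}\label{prop:galois}
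For every irreducible representation $E$, every $r\geq1$ and every $\sigma\in\mathrm{Gal}(\overline{\Q}/\Q)$,
\[
P_r(Y_E,\one)=p_E(\nu^{(r)}),\qquad P_r(Y_E,Y_{\sigma\dim})=\sigma\bigl(p_E(\sigma\nu^{(r)})\bigr).
\]
\end{proposition}

\begin{proof}
The first identity follows from \eqref{eq:P}, \eqref{eq:srow} and \eqref{eq:NS}. For any irreducible $E'$, first \eqref{eq:pconj} and then \eqref{eq:galois} give
\[
\sigma^2(s_{Y_{E'},W})=\sigma(s_{Y_{\sigma E'},W})=\kappa_\sigma(W)\,s_{Y_{\sigma E'},\hat\sigma(W)}.
\]
Use this with $E'=\sigma^{-1}E$ and with $E'=\dim$. Since $\sigma$ commutes with complex conjugation on cyclotomic numbers and the two signs cancel,
\[
\sigma^2\bigl(P_r(Y_{\sigma^{-1}E},\one)\bigr)=\sum_Ws_{Y_E,\hat\sigma(W)}\,\theta_{\hat\sigma(W)}^r\,\overline{s_{Y_{\sigma\dim},\hat\sigma(W)}}=P_r(Y_E,Y_{\sigma\dim}).
\]
By the first identity and \eqref{eq:pconj}, the left side equals $\sigma^2\big(p_{\sigma^{-1}E}(\nu^{(r)})\big)=\sigma\big(p_E(\sigma\nu^{(r)})\big)$.
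\end{proof}

\begin{note}
The coefficients of $\nu^{(2)}$ are integers. Taking $\sigma$ to fix $\dim$, we see that $p_E(\nu^{(2)})$ lies in the field generated by the dimensions of the objects of $\C$, for every $E$. The same argument with $r=1$ recovers the corresponding statement for formal codegrees \cite[Corollary 2.15]{Ostrik}.
\end{note}


\section{Quadratic doubles}\label{sec:doubles}

\par From now on $\C$ is a quadratic fusion category with $\mathrm{FPdim}(\C)\notin\Q$. We write $G$ for its group of invertible objects, $n:=|G|$, and $\X$ for the set of noninvertible simple objects. All elements of $\X$ have the same Frobenius--Perron dimension $d$.

\par Every quadratic fusion category is Galois conjugate to a pseudounitary one \cite[Theorem IV.3.6]{Thornton}; see also \cite[Lemma 3.1]{Sch23}. Conjugation does not change the Grothendieck ring, which is all that Theorems \ref{thm:izumi} and \ref{thm:extension} refer to. So we take $\C$ to be pseudounitary, and all dimensions and indicators refer to the spherical structure with positive dimensions. We use Section \ref{subsec:branch} with $\B=\C_\mathrm{pt}$, so $K(\B)=\mathbb{Z}G$. The associator of $\B$ is arbitrary.

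\subsection{The fusion ring and its representations}

\par Much of this subsection is contained in \cite[Section 2]{Sch23}. We give the proofs because we need the statements for arbitrary $G$ and arbitrary multiplicities.

\begin{lemma}\label{lem:ring}
\leavevmode
\begin{enumerate}
\item There is a normal subgroup $H\subset G$ which is the left and the right stabilizer of every $x\in\X$. The product $xx^\ast$ does not depend on $x\in\X$, and it equals $\sum_{g\in H}g+R$, where $R=\sum_{y\in\X}c_yy$ commutes with $G$.
\item For $x,y\in\X$ let $x\circ y$ be the coset $gH$ with $x=gy^\ast$. Together with the left and right actions of $G/H$ on $\X$, this makes $\Gamma:=(G/H)\sqcup\X$ a group, in which the inverse of $x\in\X$ is $x^\ast$. Moreover
\begin{equation}\label{eq:product}
xy=g\Bigl(\sum_{g'\in H}g'+R\Bigr)\qquad\text{whenever }x\circ y=gH .
\end{equation}
\item As an element of $\mathbb{Z}\Gamma$, $R$ is central and invariant under inversion.
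\end{enumerate}
\end{lemma}

\begin{proof}
Duality exchanges left and right orbits, so $\X=xG$. As $(xg)(xg)^\ast=xx^\ast$, this product does not depend on $x$. Its invertible summands are the elements of the left stabilizer of $x$, each occurring once. So all $x\in\X$ have the same left stabilizer $H$, and by duality $H$ is also their right stabilizer. From $gxx^\ast g^{-1}=(gx)(gx)^\ast=xx^\ast$ we see that $H$ is normal and that $R$ commutes with $G$. This proves (1).

\par If $x=gy^\ast$, then $xy=gy^\ast y$, which is \eqref{eq:product}. Clearly $x\circ x^\ast=H$. Associativity of a product with at most one factor in $\X$ holds because it holds in $K(\C)$. For $a\in G$ the identities
\[
(ax)\circ y=a(x\circ y),\qquad(xa)\circ y=x\circ(ay),\qquad x\circ(ya)=(x\circ y)a
\]
follow from the definition, using $(ay)^\ast=y^\ast a^{-1}$ and $(ya)^\ast=a^{-1}y^\ast$. Finally, suppose $x\circ y=gH$ and $y\circ w=g'H$. Then $x=gy^\ast$ and $w=y^\ast g'$, so $gw=gy^\ast g'=xg'$. This proves (2).

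\par For (3), $R$ is self-dual because $xx^\ast$ is. From $x(x^\ast x)=(xx^\ast)x$ we get $xR=Rx$ in $K(\C)$. Comparing invertible summands by means of \eqref{eq:product} gives $x\circ R=R\circ x$.
\end{proof}

\par Put $h:=|H|$ and $\mu:=\sum_yc_y$. Then
\begin{equation}\label{eq:dims}
d^2=h+\mu d,\qquad\alpha:=\dim(A)=\frac{\dim(\C)}{n}=1+\frac{d^2}{h}=2+\frac{\mu}{h}\,d .
\end{equation}
So the assumption $\mathrm{FPdim}(\C)\notin\Q$ says that $\mu\geq1$ and $d\notin\Q$. The Galois conjugate of $d$ is $d':=-h/d$.

\par Let $\psi$ be an irreducible representation of the group $\Gamma$, with character $\chi_\psi$ and degree $\psi(1)$. By Lemma \ref{lem:ring}(3), $R$ acts in $\psi$ by a real scalar $R_\psi$, and $|R_\psi|\leq\mu$. Call $\psi$ \emph{stable} if its restriction to the index two subgroup $G/H$ is irreducible. If $\psi$ is not stable, then $\chi_\psi$ vanishes on $\X$, and so $R_\psi=0$. If $\psi$ is stable, then the orthogonality relations for $\Gamma$ and for $G/H$ give $\sum_{y\in\X}|\chi_\psi(y)|^2=n/h$.

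\begin{lemma}\label{lem:reps}
Let $\psi$ be stable, let $\lambda_+>0>\lambda_-$ be the roots of $\lambda^2=h+R_\psi\lambda$, and put $u_\pm:=\lambda_\pm^2/h$. Then
\[
g\mapsto\psi(gH)\quad(g\in G),\qquad y\mapsto\lambda_\pm\,\psi(y)\quad(y\in\X)
\]
defines two non-isomorphic irreducible representations $E_\pm(\psi)$ of $K(\C)\otimes\mathbb{C}$. Their formal codegrees are $n(1+u_\pm)/\psi(1)$, and
\begin{equation}\label{eq:u}
u_+u_-=1,\qquad u_++u_-=2+R_\psi^2/h .
\end{equation}
\end{lemma}

\begin{proof}
Only products of two elements of $\X$ need checking. By \eqref{eq:product}, $xy$ is sent to $(h+\lambda_\pm R_\psi)\,\psi(x\circ y)=\lambda_\pm^2\,\psi(x)\psi(y)$, as required. Both representations are irreducible already on $G$. They have different characters, since $\chi_\psi$ does not vanish identically on $\X$. The sum of $\chi_E(X)\chi_E(X^\ast)$ over $\OO(\C)$ is $n+\lambda_\pm^2n/h$ for $E=E_\pm(\psi)$, which gives the formal codegrees. Finally, \eqref{eq:u} follows from $\lambda_+\lambda_-=-h$ and $\lambda_++\lambda_-=R_\psi$.
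\end{proof}

\subsection{Local modules that split}

\par For a near-group category, the local modules whose underlying objects are not simple split into two summands \cite[Proposition 3.1]{SWY}. The next proposition is the counterpart of this inside $I(\one)$ for quadratic categories. The count of invertible summands by means of $d\notin\Q$ is taken from there and from \cite[Appendix A]{Ostrik}.

\begin{proposition}\label{prop:split}
Let $\psi$ be stable, let $\pi$ be the irreducible representation of $G$ that it induces through $G\to G/H\subset\Gamma$, and put $Y_\pm:=Y_{E_\pm(\psi)}$.
\begin{enumerate}
\item $U(Y_\pi^\B)\cong Y_+\oplus Y_-$. In particular $A\cong\one\oplus Y_{\sigma\dim}$ for every $\sigma$ with $\sigma(d)=d'$.
\item $Y_+^\flat\cong Y_-^\flat\cong Y_\pi^\B$.
\item The numbers $u_\pm$ are totally positive units of $\Q(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
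By Lemma \ref{lem:branch}(3), $Y_+\oplus Y_-$ is a summand of $U(Y_\pi^\B)$. The formal codegree of $\pi$ is $n/\psi(1)$, so $\dim(Y_\pi^\B)=\psi(1)$ and $\dim(U(Y_\pi^\B))=\alpha\,\psi(1)$. By Theorem \ref{thm:ostrik} and Lemma \ref{lem:reps},
\begin{equation}\label{eq:dimY}
\dim(Y_\pm)=\frac{\alpha\,\psi(1)}{1+u_\pm}.
\end{equation}
These two numbers add up to $\alpha\,\psi(1)$, because $u_+u_-=1$. All dimensions are positive, so there are no other summands. If $\psi$ is trivial, then $Y_\pi^\B=\one$, $\lambda_+=d$ and $\lambda_-=d'$, so $E_+(\psi)=\dim$ and $E_-(\psi)=\sigma\dim$. This proves (1).

\par By \eqref{eq:dims}, the object $F(Y_+\oplus Y_-)$ has dimension $2\psi(1)+(\mu\,\psi(1)/h)\,d$. As $d\notin\Q$, it has exactly $2\psi(1)$ invertible summands, counted with multiplicity. By Theorem \ref{thm:ostrik}, each of $F(Y_+)$ and $F(Y_-)$ contains $\one$ with multiplicity $\psi(1)$, so there are no further invertible summands. Hence $\dim(Y_\pm^\flat)=\psi(1)$ by Lemma \ref{lem:branch}(1). By (1), $Y_\pm^\flat$ contains $Y_\pi^\B$, which has the same dimension. This proves (2).

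\par The dimension of $Y_\pm$ lies in $\mathbb{Z}[d]$, so $u_\pm\in\Q(d)$ by \eqref{eq:dimY}. By \eqref{eq:srow}, Lemma \ref{lem:branch}(2) and part (2),
\[
p_{E_\pm(\psi)}(F(A))=s_{Y_\pm,A}=s^\B_{Y_\pi^\B,\one}=\psi(1)/n .
\]
So $F(A)\in K(\C)$ acts on $E_\pm(\psi)$ by the scalar $1+u_\pm$, which is therefore an algebraic integer. As $u_+u_-=1$, both $u_+$ and $u_-$ are units. A Galois conjugate of $\lambda_\pm$ is a root of the equation in Lemma \ref{lem:reps} for a Galois conjugate of $\psi$, hence is real and nonzero. So $u_\pm$ is totally positive.
\end{proof}

\subsection{Indicator identities}

\par We now compute $P_r(Y_\pm,A)$ in two ways, once by branching and once by Galois conjugation.

\begin{theorem}\label{thm:identity}
Let $\psi$ be an irreducible representation of $\Gamma$ with $R_\psi=0$. Then for every $r\geq1$ and every $\sigma\in\mathrm{Gal}(\overline{\Q}/\Q)$ with $\sigma(d)=d'$,
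\begin{equation}\label{eq:identity}
\sqrt h\sum_{y\in\X}\nu_r(y)\,\chi_\psi(y)\;+\;\sigma(\sqrt h)\sum_{y\in\X}\sigma^2(\nu_r(y))\,\sigma(\chi_\psi(y))=0 .
\end{equation}
\end{theorem}

\begin{proof}
If $\psi$ is not stable, then every term vanishes. So let $\psi$ be stable, keep the notation of Proposition \ref{prop:split}, and write $p_\pm:=p_{E_\pm(\psi)}$. By Lemma \ref{lem:branch}(2) and Proposition \ref{prop:split}(2),
\[
P_r(Y_+,A)=P_r^\B(Y_\pi^\B,\one)=P_r(Y_-,A).
\]
On the other hand $A\cong\one\oplus Y_{\sigma\dim}$, so Proposition \ref{prop:galois} gives
\[
P_r(Y_\pm,A)=p_\pm(\nu^{(r)})+\sigma\bigl(p_\pm(\sigma\nu^{(r)})\bigr).
\]
Consequently
\begin{equation}\label{eq:difference}
(p_+-p_-)(\nu^{(r)})+\sigma\bigl((p_+-p_-)(\sigma\nu^{(r)})\bigr)=0.
\end{equation}
Since $R_\psi=0$, we have $\lambda_\pm=\pm\sqrt h$, and both formal codegrees equal $2n/\psi(1)$. Hence $p_\pm(z)=\chi_{E_\pm(\psi)}(z)/2n$. The two characters agree on $G$ and are opposite on $\X$. So for a central element $z=\sum_Xa_XX$,
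\[
(p_+-p_-)(z)=\frac{\sqrt h}{n}\sum_{y\in\X}a_y\,\chi_\psi(y).
\]
Substituting this into \eqref{eq:difference} gives \eqref{eq:identity}.
\end{proof}

\begin{corollary}\label{cor:nu2}
Suppose that $d\notin\Q(\sqrt h)$, for instance that $H$ is trivial. Then $\sum_{y\in\X}\nu_2(y)\,\chi_\psi(y)=0$ for every irreducible representation $\psi$ of $\Gamma$ with $R_\psi=0$.
\end{corollary}

\begin{proof}
If $\nu_2(y)\neq0$, then $y$ is self-dual, so it is an involution in $\Gamma$ and $\chi_\psi(y)\in\mathbb{Z}$. Hence both sums in \eqref{eq:identity} with $r=2$ equal the same integer $b$. By hypothesis we can choose $\sigma$ with $\sigma(d)=d'$ and $\sigma(\sqrt h)=\sqrt h$. Then \eqref{eq:identity} reads $2\sqrt h\,b=0$.
\end{proof}


\section{Uniform quadratic categories}\label{sec:uniform}

\begin{definition}
We call $\C$ \emph{uniform} if $R=c\sum_{y\in\X}y$ for some $c\in\mathbb{Z}_{\geq1}$.
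\end{definition}

\par This is the condition of \cite[Section 2]{Sch23}, except that we do not require $G/H$ to be abelian. Let $\mathrm{sgn}$ be the nontrivial character of $\Gamma$ with kernel $G/H$.

\begin{lemma}\label{lem:constant}
Let $\C$ be uniform and $r\geq1$. If $\sum_{y\in\X}\nu_r(y)\chi_\psi(y)=0$ for all irreducible $\psi$ with $R_\psi=0$, then $\nu_r$ is constant on $\X$.
\end{lemma}

\begin{proof}
The element $\nu^{(r)}$ commutes with $G$, so $\nu_r|_\X$ is invariant under conjugation by $G/H$. For $x,y\in\X$, conjugating $y$ by $x$ in $\Gamma$ has the same effect as conjugating it by $x\circ y^{-1}\in G/H$. So $\nu_r|_\X$, extended by zero, is a class function on $\Gamma$. The characteristic function of $\X$ is $\frac12(1-\mathrm{sgn})$, and hence $R_\psi=0$ for every $\psi$ other than $1$ and $\mathrm{sgn}$. By hypothesis our class function is then a linear combination of $1$ and $\mathrm{sgn}$, so it is constant on $\X$.
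\end{proof}

\subsection{The self-dual case}

\begin{theorem}\label{thm:uniform}
Let $\C$ be uniform with $d\notin\Q(\sqrt h)$. Then all noninvertible simple objects of $\C$ have the same second Frobenius--Schur indicator. If one of them is self-dual, then all of them are, $G/H$ is abelian, and $xg=g^{-1}x$ for all $x\in\X$ and $g\in G$.
\end{theorem}

\begin{proof}
The first claim follows from Corollary \ref{cor:nu2} and Lemma \ref{lem:constant}. If some $x\in\X$ is self-dual, then the common indicator is nonzero, so every element of $\X$ is self-dual. For $x\in\X$ and $g\in G$ we then have $xg=(xg)^\ast=g^{-1}x$. Thus conjugation by $x$ in $\Gamma$ restricts to inversion on $G/H$. A group on which inversion is an automorphism is abelian.
\end{proof}

\begin{theorem}\label{thm:izumi}
Let $G$ be a finite group, $\tau$ an automorphism of $G$ with $\tau^2=\mathrm{id}$, and $m\in\mathbb{Z}_{\geq1}$. If the fusion ring \eqref{eq:izumi} is categorifiable, then $G$ is abelian and $\tau(g)=g^{-1}$ for all $g\in G$.
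\end{theorem}

\begin{proof}
A categorification is quadratic, with $H$ trivial and $R=m\sum_gg\rho$, so it is uniform with $\mu=mn\geq1$. The integer $\mu^2+4$ is not a square, so $d=\frac12(\mu+\sqrt{\mu^2+4})$ is irrational, and so is the Frobenius--Perron dimension of the category. As $\rho$ is self-dual, Theorem \ref{thm:uniform} shows that $G$ is abelian and that $\tau(g)\rho=\rho g=g^{-1}\rho$.
\end{proof}

\begin{example}
Let $G=\langle g\rangle\cong C_4$ and $\tau=\mathrm{id}$, so that $\Gamma\cong C_4\times C_2$. The self-dual noninvertible basis elements are $\rho$ and $g^2\rho$. Apply Corollary \ref{cor:nu2} to the two characters of $\Gamma$ that are trivial on $\rho$ and send $g$ to $-1$ and to $i$. This gives $\nu_2(\rho)+\nu_2(g^2\rho)=0$ and $\nu_2(\rho)-\nu_2(g^2\rho)=0$, contradicting $\nu_2(\rho)=\pm1$. Other small rings excluded for every $m$ by Theorem \ref{thm:izumi} are those with $G=S_3$ and any $\tau$, with $G=C_2\times C_2$ and $\tau$ exchanging the factors, with $G=C_8$ and $\tau(g)=g^3$, and with $G=C_3$ and $\tau=\mathrm{id}$.
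\end{example}

\begin{note}
Let $H$ be trivial and $\C$ uniform. For a nontrivial stable $\psi\neq\mathrm{sgn}$, equation \eqref{eq:dimY} gives $\dim(Y_\pm)=\psi(1)(1+\frac12mnd)$. This is impossible when $m$ and $n$ are odd, and Izumi's case follows from this parity obstruction. When $mn$ is even the objects $Y_\pm$ can exist, as they do for $G=C_2$, and it is their indicators that carry the information.

\par The equality of indicators in Theorem \ref{thm:uniform} appears in the proof of \cite[Theorem 5.5]{SWY} for certain de-equivariantizations of near-group categories. There it comes from tensor autoequivalences permuting $\X$ transitively. Our argument does not need any such symmetry.
\end{note}

\subsection{\texorpdfstring{$3^n$}{3\^{}n} subfactors}

\par A $3^n$ subfactor is a subfactor of finite index whose principal graph consists of a central vertex and $n$ arms with three edges each, the distinguished vertex being the end of an arm. The ends of the arms are the invertible objects of the principal even part, and they form a group $G$ of order $n$. The canonical algebra is $\one+\rho$, so $\rho$ is self-dual. The remaining even vertices are the $g\rho$, and the graph gives $\rho^2=\one+\sum_gg\rho$. So the principal even part categorifies \eqref{eq:izumi} with $m=1$ for some $\tau$ \cite[Section 7]{Izumi18}.

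\par Izumi attaches two cohomological invariants $\mathfrak{c}^{0,3}$ and $\mathfrak{c}^{1,2}$ to a unitary categorification of \eqref{eq:izumi}. A \emph{generalized Haagerup category} is one with $G$ abelian, $\tau$ equal to inversion, $m=1$, and both invariants trivial. These are the categories that he classifies by polynomial equations.

\begin{corollary}\label{cor:subfactor}
For every $n\geq1$, the group of a $3^n$ subfactor is abelian, and its principal even part is a generalized Haagerup category.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:izumi}, $G$ is abelian and $\tau$ is inversion. Both cohomological invariants are trivial for the even part of any $3^n$ subfactor, by \cite[Lemma 7.1]{Izumi18}.
\end{proof}

\subsection{Without self-dual objects}

\par There are uniform categories in which no element of $\X$ is self-dual \cite[Theorem 5.5]{SWY}. For these the second indicator vanishes on $\X$ and gives no information. Higher indicators still constrain the group $\Gamma$.

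\begin{proposition}\label{prop:orders}
Let $\C$ be uniform with $H$ trivial and $\Q(d)\neq\Q(\sqrt2)$. Then all elements of $\X$ have the same order in $\Gamma$, and this order is a power of $2$.
\end{proposition}

\begin{proof}
Let $r\geq2$ be a power of $2$, and write $\zeta_j:=e^{2\pi i/j}$. We have $\Q(d)=\Q(\sqrt{\mu^2+4})$ with $\mu=cn$. By hypothesis some odd prime $\ell$ divides the squarefree part of $\mu^2+4$, and then $\ell\nmid2n$. So $\Q(d)$ is ramified at $\ell$ while $\Q(\zeta_{2nr})$ is not, and we can choose $\sigma$ fixing $\zeta_{2nr}$ with $\sigma(d)=d'$. This $\sigma$ fixes every $\chi_\psi(y)$ and every $\nu_r(y)$. By Theorem \ref{thm:identity} and Lemma \ref{lem:constant}, $\nu_r$ is constant on $\X$.

\par The indicator $\nu_r(y)$ is a sum of $[\one,y^{\otimes r}]$ roots of unity of order dividing $r$. So it is congruent to $[\one,y^{\otimes r}]$ modulo the prime $(1-\zeta_r)$ above $2$, and the parity of $[\one,y^{\otimes r}]$ does not depend on $y\in\X$. Let $y^{\circ r}$ be the $r$-th power of $y$ in $\Gamma$. Induction on the exponent, using \eqref{eq:product}, gives
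\[
y^{\otimes r}=y^{\circ r}+a\sum_{g\in G}g+b\sum_{x\in\X}x
\]
with integers $a$ and $b$ that do not depend on $y$. Hence, for each $r$, either $y^{\circ r}=1$ for all $y\in\X$ or for none. A suitable odd power of any $y\in\X$ lies in $\X$ and has order a power of $2$. The claim follows.
\end{proof}


\section{Applications to arbitrary quadratic categories}\label{sec:application}

\par Quadratic categories need not be uniform. For example, the Deligne product of a uniform one with $\mathrm{Vec}_L$ is quadratic for any finite group $L$, abelian or not. We show that for most dimensions, graded extensions of this kind are the only source of non-uniformity. Put $\varepsilon:=d^2/h>1$. This is the number $u_+$ for the trivial representation of $\Gamma$, so it is a totally positive unit of $\Q(d)$ by Proposition \ref{prop:split}(3).

\begin{theorem}\label{thm:extension}
Let $\C$ be a quadratic fusion category with $\mathrm{FPdim}(\C)\notin\Q$, and suppose that $d^2/|H|$ generates the group of totally positive units of $\Q(d)$. Then there is a normal subgroup $K$ of $G$ containing $H$ such that $\C$ is faithfully graded by $G/K$, and the trivial component is $\C_\mathrm{ad}$, a uniform quadratic category with group of invertible objects $K$. If $\C_\mathrm{ad}$ has a self-dual noninvertible simple object $\rho$, for instance if $[G:H]$ is odd, then $K/H$ is abelian and $\rho g=g^{-1}\rho$ for all $g\in K$.
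\end{theorem}

\begin{proof}
Let $\psi$ be stable. By Proposition \ref{prop:split}(3), $u_+=\varepsilon^j$ for some $j\in\mathbb{Z}$, and \eqref{eq:u} gives
\[
\varepsilon^j+\varepsilon^{-j}=2+R_\psi^2/h\leq2+\mu^2/h=\varepsilon+\varepsilon^{-1}.
\]
So $|j|\leq1$. Therefore $R_\psi\in\{0,\pm\mu\}$ for every irreducible $\psi$, stable or not.

\par Let $\X_0:=\{y\in\X:c_y\neq0\}$. By Lemma \ref{lem:ring}(3) this is a nonempty union of conjugacy classes of $\Gamma$, closed under inversion. Let $N\subset G/H$ be the subgroup generated by the elements $y\circ y'$ with $y,y'\in\X_0$. It is normal in $\Gamma$, and $\X_0$ lies in a single coset of $N$. Suppose $R_\psi=\pm\mu$, and take $\psi$ to be unitary. Then $\pm\mathrm{id}$ is a convex combination, with positive weights, of the unitary operators $\psi(y)$ for $y\in\X_0$. So $\psi(y)=\pm\mathrm{id}$ for all such $y$, with the same sign, and $\psi$ is trivial on $N$.

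\par It follows that for $a\in N$, the element $(1-a)R$ of $\mathbb{Z}\Gamma$ vanishes in every irreducible representation, so $aR=R$. Hence $\X_0$ is a full coset of $N$, and $R=c\sum_{y\in\X_0}y$ for some $c\geq1$. The set $\Gamma_0:=N\cup\X_0$ is a normal subgroup of $\Gamma$. If $K\subset G$ is the preimage of $N$, then $\Gamma/\Gamma_0\cong G/K$. By \eqref{eq:product}, the map $\OO(\C)\to\Gamma\to\Gamma/\Gamma_0$ is a faithful grading. The simple objects of its trivial component are the elements of $K\sqcup\X_0$, so this component is quadratic and uniform, with the same $H$ and $d$ as $\C$. It is generated by $H\cup\X_0$, the set of summands of $xx^\ast$, so it equals $\C_\mathrm{ad}$.

\par Next we check that $d\notin\Q(\sqrt h)$. Otherwise $\sqrt h$ is an irrational element of $\Q(d)$, and $d/\sqrt h$ has the conjugate $-d'/\sqrt h>0$. Then $d/\sqrt h$ is a totally positive unit whose square is $\varepsilon$, contrary to the hypothesis. So Theorem \ref{thm:uniform} applies to $\C_\mathrm{ad}$ and gives the last claim. If $[G:H]$ is odd, then $|\X_0|=|N|$ is odd, so duality fixes an element of $\X_0$.
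\end{proof}

\begin{note}\label{note:density}
The unit $\varepsilon$ is determined by its trace $T=2+\mu^2/h$, an integer with $T\geq3$. The hypothesis of Theorem \ref{thm:extension} fails exactly when $T=\eta^j+\eta^{-j}$ for some $j\geq2$ and some totally positive quadratic unit $\eta>1$. There are $O(\sqrt M)$ such integers $T\leq M$. If $H$ is trivial, then $d$ is a unit of norm $-1$, and the hypothesis says that $d$ is the fundamental unit of $\Q(d)$. It then fails for $O(M^{1/3})$ values $\mu\leq M$. Those below $100$ are $4$, $11$, $14$, $29$, $36$, $76$ and $82$. We do not know whether the first assertion of Theorem \ref{thm:extension} holds for the exceptional values. Theorem \ref{thm:izumi} and Corollary \ref{cor:subfactor} have no exceptions.
\end{note}

\begin{thebibliography}{99}\small

\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

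\bibitem{DLN} C.~Dong, X.~Lin and S.-H.~Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem{EIP} C.~Edie-Michell, M.~Izumi and D.~Penneys, \emph{Classification of $\mathbb{Z}/2\mathbb{Z}$-quadratic unitary fusion categories}, with an appendix by R.~Johnson, S.-H.~Ng, D.~Penneys, J.~Roat, M.~Titsworth and H.~Tucker, arXiv:2108.01564.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{GSY} T.~Gannon, A.~Schopieray and H.~Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem{GI} P.~Grossman and M.~Izumi, \emph{Infinite families of potential modular data related to quadratic categories}, Comm. Math. Phys. \textbf{380} (2020), 1091--1150.

\bibitem{GIS} P.~Grossman, M.~Izumi and N.~Snyder, \emph{The Asaeda--Haagerup fusion categories}, J. Reine Angew. Math. \textbf{743} (2018), 261--305.

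\bibitem{Huang} T.-C.~Huang, \emph{Cyclic Haagerup--Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem{Izumi18} M.~Izumi, \emph{The classification of $3^n$ subfactors and related fusion categories}, Quantum Topol. \textbf{9} (2018), 473--562; arXiv:1609.07604.

\bibitem{KO} A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\mathfrak{sl}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

\bibitem{Larson} H.~K.~Larson, \emph{Pseudo-unitary non-self-dual fusion categories of rank 4}, J. Algebra \textbf{415} (2014), 184--213.

\bibitem{MengYu} Y.~Meng and Z.~Yu, \emph{Classification of some $\mathbb{Z}/2\mathbb{Z}\times\mathbb{Z}/2\mathbb{Z}$-quadratic fusion categories of rank 6}, arXiv:2608.06064.

\bibitem{Muger} M.~M\"uger, \emph{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra \textbf{180} (2003), 159--219.

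\bibitem{NSexp} S.-H.~Ng and P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71.

\bibitem{NSpiv} S.-H.~Ng and P.~Schauenburg, \emph{Higher Frobenius--Schur indicators for pivotal categories}, in: Hopf algebras and generalizations, Contemp. Math. \textbf{441}, Amer. Math. Soc., 2007, 63--90.

\bibitem{NSW} S.-H.~Ng, A.~Schopieray and Y.~Wang, \emph{Higher Gauss sums of modular categories}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 53.

\bibitem{Ostrik} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, with an appendix written jointly with D.~Nikshych, Mosc. Math. J. \textbf{15} (2015), 373--396.

\bibitem{RW} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{Sch23} A.~Schopieray, \emph{Categorification of integral group rings extended by one dimension}, J. Lond. Math. Soc. (2) \textbf{108} (2023); arXiv:2208.07319.

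\bibitem{Sch26} A.~Schopieray, \emph{The dimension block of a spherical fusion category}, arXiv:2609.35287.

\bibitem{SWY} A.~Schopieray, Y.~Wang and Z.~Yu, \emph{Stretched near-groups}, arXiv:2611.11240.

\bibitem{Thornton} J.~E.~Thornton, \emph{Generalized near-group categories}, Ph.D. thesis, University of Oregon, 2012.

\end{thebibliography}

\end{document}
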